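\documentclass[a4paper,12pt,twoside]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\def\cB{{\mathcal B}}
\def\cG{{\mathcal G}}
\def\cJ{{\mathcal J}}
\def\cN{{\mathcal N}}
\def\cT{{\mathcal T}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fo{{\mathfrak o}}
\def\ft{{\mathfrak t}}
\def\fA{{\mathfrak A}}
\def\fK{{\mathfrak K}}
\def\fM{{\mathfrak M}}
\def\fN{{\mathfrak N}}
\def\fS{{\mathfrak S}}
\def\SL{{\rm SL}}
\def\Sp{{\rm Sp}}
\def\Ad{{\rm Ad}\,}
\def\diag{{\rm diag}}
\def\ee{{\mathbf e}}
\def\LA{{\overline{A}}}

\subjclass[2020]{22E50, 46L80}
\begin{document}
\title{The connection index and the adjoint group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a $p$-adic group which is split, simply connected and almost simple, with connection index $f$. By a theorem of Kamran and Plymen, the spherical $C^*$-algebra of $\cG$ has $K_0\simeq\Z^f$ and $K_1=0$. We give a short proof. An explicit $f\times f$ unitary matrix, supplied by the adjoint group, removes the intertwining operators from the description of the algebra. The proof needs no $R$-groups, no Morita equivalence theorem and no division into cases.
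\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a $p$-adic field, and let $\cG$ be the $F$-points of a simply connected, almost simple group which is split over $F$. Fix a split maximal torus $\cT$, with Weyl group $W$. The unramified unitary characters of $\cT$ form a compact torus $T$, which is a maximal torus in the compact form $G$ of the Langlands dual group. The \emph{connection index} is $f=f(\cG)=|\pi_1(G)|$.

The representations induced from the points of $T$ can all be realized on one Hilbert space $E$. The normalized intertwining operators then make $W$ act on the continuous functions from $T$ to the compact operators $\fK(E)$. As in \cite[\S3]{KP}, the \emph{spherical $C^*$-algebra} is
\[
\fS(\cG):=C(T,\fK(E))^W .
\]
By \cite{P}, it is the summand of $C^*_r(\cG)$ which belongs to the unramified unitary principal series. Our aim is a simpler proof of the following result.

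\begin{thm}[Kamran--Plymen \cite{KP}]\label{main}
The abelian group $K_0\,\fS(\cG)$ is free of rank $f(\cG)$, and $K_1\,\fS(\cG)$ vanishes.
\end{thm}

The proof in \cite{KP} has three steps: restriction to a closed alcove $\LA$, a Morita equivalence with $C(\LA)\rtimes H$, where $H\simeq\pi_1(G)$, and contraction of $\LA$. The difficulty lies in the second step. It uses the criterion of Plymen and Leung \cite[Theorem 2.13]{PL}, whose three hypotheses are checked against the type-by-type calculation of $R$-groups by Keys \cite{K}. Mishra \cite{M} has since described these $R$-groups uniformly in terms of the alcove. Another route is provided by Clare and Crisp \cite{CC}, who obtain a Morita equivalence for every Plancherel summand of every reductive $p$-adic group. They use equivariant Hilbert modules, the spectrum of a twisted crossed product, and the Knapp--Stein theory of the $R$-group at each point of the torus.

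We keep the first and third steps of \cite{KP}, and replace the second by one formula. The matrix (\ref{U}) below is the character table of $H$, multiplied on each side by a diagonal unitary. It conjugates $M_f(\fS(\cG))$ onto an algebra in which no intertwining operator appears. Thus we never decompose an induced representation or determine its commuting algebra. We assume only the geometry of alcoves, the properties of intertwining operators which enter the definition of $\fS(\cG)$, and the stability and homotopy invariance of $K$-theory. The same matrix displays a basis of $K_0$; see \S5.

The ingredients of the formula are classical. It is a familiar idea to study an $L$-packet through the action of a larger group: see \cite{GK} for $\SL(n)$, and \cite{M} for unramified packets. Untwisting a cocycle against the regular representation is Fell's absorption principle. In abstract terms, (\ref{U}) is a finite instance of the duality of Takai \cite{T} and Landstad \cite{L}, although we do not need their theorems. Our contribution is to combine these ideas on the alcove.

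\section{The alcove and its stabilizer}

Let $Q\subset P$ be the root and weight lattices of $\cG$, and let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices. Thus $P^\vee$ is dual to $Q$, and $Q^\vee$ is dual to $P$. Since $\cG$ is simply connected, $Q^\vee$ is the cocharacter lattice of $\cT$. With $\ft=P\otimes\R$ we have
\[
T=\ft/P,\qquad \pi_1(G)=P/Q .
\]

The \emph{walls} in $\ft$ are the hyperplanes $\langle x,\beta^\vee\rangle=n$, with $\beta$ a root and $n\in\Z$. They cut $\ft$ into open simplices, the \emph{alcoves}, whose closures form a locally finite cover of $\ft$. The reflections in the walls generate $W_a=Q\rtimes W$. This is a normal subgroup of $W'_a=P\rtimes W$, where $(\gamma,w)$ acts by $x\mapsto wx+\gamma$. Fix an alcove $A$, and write $H$ for its stabilizer in $W'_a$. We take the following facts from \cite[V, \S3 and VI, \S2]{B}.
\begin{itemize}
\item[(A1)] Each $W_a$-orbit in $\ft$ meets $\LA$ in exactly one point.
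\item[(A2)] The stabilizer in $W_a$ of a point is generated by the reflections in the walls through that point.
\item[(A3)] We have $W'_a=W_a\rtimes H$. Hence $(\gamma,w)\mapsto\gamma+Q$ is an isomorphism from $H$ onto $P/Q$.
\end{itemize}

Put $\ee(y)=e^{2\pi iy}$, and fix a set $\Lambda\subset P^\vee$ of representatives for $P^\vee/Q^\vee$. The finite groups $P/Q$ and $P^\vee/Q^\vee$ are dual to one another. So the $f$ characters of the abelian group $H$ are
\[
\rho_\lambda(h):=\ee(\langle\gamma,\lambda\rangle),\qquad h=(\gamma,w)\in H,\quad \lambda\in\Lambda .
\]
By the orthogonality relations, the matrix
\[
C:=\big(f^{-1/2}\rho_\lambda(h)\big)_{h\in H,\;\lambda\in\Lambda}
\]
is unitary.

\section{The intertwining operators}

We first recall the standard construction, which applies to any split semisimple group. Let $\fo$ be the ring of integers of $F$, let $\varpi$ be a uniformizer, and put $q=|\varpi|^{-1}$. Let $\cB=\cT\cN$ be a Borel subgroup, with modulus character $\delta$ and opposite $\cT\cN^-$, and let $\cJ=\cG(\fo)$.

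For $x\in\ft\otimes\C$, let $\chi_x$ be the unramified character of $\cT$ such that $\chi_x(\lambda(\varpi))=\ee(\langle x,\lambda\rangle)$ for every cocharacter $\lambda$. Let $I(x)$ be the space of locally constant functions $\phi$ on $\cG$ such that
\[
\phi(mng)=\delta(m)^{1/2}\chi_x(m)\phi(g),\qquad m\in\cT,\; n\in\cN,\; g\in\cG .
\]
Restriction to $\cJ$ identifies $I(x)$ with the locally constant functions on $X=(\cB\cap\cJ)\backslash\cJ=\cB\backslash\cG$. Let $E=L^2(X)$, for the $\cJ$-invariant probability measure. The constant function $\xi=1$ spans the $\cJ$-fixed vectors. For $x\in\ft$, right translation on $I(x)$ gives a unitary representation $\pi_x$ on $E$, and each $\pi_x(g)$ is strongly continuous in $x$.

Let $w\in W$ have representative $\dot w\in\cJ$. The integral
\begin{equation}\label{int}
(J(w:x)\phi)(g)=\int_{\cN\cap\dot w\cN^-\dot w^{-1}}\phi(\dot w^{-1}ng)\,dn
\end{equation}
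converges if $|\ee(\langle x,\beta^\vee\rangle)|<1$ for all positive roots $\beta$. It maps $I(x)$ to $I(wx)$ and has a meromorphic continuation in $x$. Let $\fa(w:x)$ be the scalar multiple of $J(w:x)$ which fixes $\xi$. Then $\fa(w:x)$ is holomorphic at each $x\in\ft$, where it defines a unitary operator on $E$, strongly continuous in $x$, and
\begin{align}
\fa(w:x)\,\pi_x(g)&=\pi_{wx}(g)\,\fa(w:x),\label{tw}\\
\fa(w_2w_1:x)&=\fa(w_2:w_1x)\,\fa(w_1:x).\label{coc}
\end{align}
See \cite[\S3]{C} and \cite[Theorem 2.1]{A}. Other normalizations differ from this one by scalars, and so define the same algebra $\fS(\cG)$.

For our simply connected group $\cG$, all these objects depend only on $x$ modulo $P$. We may therefore extend the cocycle (\ref{coc}) to $W'_a$ by setting
\[
\fb((\gamma,w):x):=\fa(w:x).
\]
We need two properties of $\fb$. The first is well known, and comes from the rank one calculation of Gindikin and Karpelevich.

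\begin{lem}\label{wall}
If $v\in W_a$ fixes $x\in\ft$, then $\fb(v:x)=1$.
\end{lem}

\begin{proof}
The map $v\mapsto\fb(v:x)$ is a homomorphism on the stabilizer of $x$. By (A2), it suffices to show that $\fa(s_\beta:x)=1$ when $\langle x,\beta^\vee\rangle\in\Z$. Choose $w\in W$ such that $\alpha=w\beta$ is simple. Since $ws_\beta=s_\alpha w$ and $s_\beta x\in x+P$, equation (\ref{coc}) gives
\[
\fa(w:x)\,\fa(s_\beta:x)=\fa(s_\alpha:wx)\,\fa(w:x).
\]
As $\langle wx,\alpha^\vee\rangle=\langle x,\beta^\vee\rangle$, we may assume that $\beta=\alpha$ is simple.

Now let $x$ vary in the domain of convergence, and put $z=\ee(\langle x,\alpha^\vee\rangle)$. Fix $k\in\cJ$, and let $\phi\in I(x)$ have a fixed restriction to $\cJ$. In the copy of $\SL(2)$ attached to $\alpha$, the elements $\dot s_\alpha^{-1}n$ in (\ref{int}) are the matrices on the left of
\[
\begin{pmatrix}0&-1\\1&y\end{pmatrix}
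=\begin{pmatrix}y^{-1}&-1\\0&y\end{pmatrix}
\begin{pmatrix}1&0\\y^{-1}&1\end{pmatrix},
\]
with $y\in F$; the factorization holds for $y\neq0$. Give $\fo$ volume $1$. The shell $|y|=q^j$ has volume $(1-q^{-1})q^j$. On this shell the first factor multiplies $\phi$ by $q^{-j}z^j$. The second factor tends to $1$ as $j\to\infty$, so there is $N\geq1$, independent of $x$, such that the integrand equals $q^{-j}z^j\phi(k)$ for all $j\geq N$. Hence
\[
(J(s_\alpha:x)\phi)(k)=L(x)+(1-q^{-1})\frac{z^N}{1-z}\,\phi(k),
\]
where $L(x)$, the integral over the compact set $|y|<q^N$, is entire in $x$. For $\phi=\xi$ we can take $N=1$; then $L=1$, and the sum is $(1-q^{-1}z)/(1-z)$. Dividing by this scalar, we get
\[
(\fa(s_\alpha:x)\phi)(k)=\frac{(1-z)L(x)+(1-q^{-1})z^N\phi(k)}{1-q^{-1}z}.
\]
This identity persists by analytic continuation, and at $z=1$ the right side is $\phi(k)$.
\end{proof}

The second property comes from the group $\cG'$ of $F$-points of the adjoint group. Objects attached to $\cG'$ will carry a prime. The cocharacter lattice of $\cT'$ is $P^\vee$, so $\pi'_x$ is \emph{not} in general periodic under $P$. We exploit this failure of periodicity.

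\begin{lem}\label{adj}
For each $\lambda\in\Lambda$ there are unitary operators $u_\lambda(x)$ on $E$, strongly continuous in $x\in\ft$, such that
\[
u_\lambda(hx)\,\fb(h:x)=\rho_\lambda(h)\,\fb(h:x)\,u_\lambda(x),\qquad h\in H .
\]
\end{lem}

\begin{proof}
The natural map $p:\cG\to\cG'$ is an isomorphism on each root subgroup. By the Bruhat decomposition, it identifies $X$ with $X'$. Since $p(\cJ)\subset\cJ'$, the two invariant measures agree, and $E'=E$. On $\cT$ we have $\chi'_x\circ p=\chi_x$ and $\delta'\circ p=\delta$, so the resulting identification of $I'(x)$ with $I(x)$ is $\phi\mapsto\phi\circ p$. Under it, the integrals (\ref{int}) for $\cG$ and $\cG'$ coincide, and so do the vectors $\xi$. The two groups therefore have the same operators $\fa(w:x)$.

Put $d_\lambda=\lambda(\varpi)\in\cT'$ and define
\[
u_\lambda(x):=\pi'_x(d_\lambda).
\]
Equation (\ref{tw}) for $\cG'$ says that
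\begin{equation}\label{u1}
u_\lambda(wx)\,\fa(w:x)=\fa(w:x)\,u_\lambda(x),\qquad w\in W .
\end{equation}
The adjoint group acts on $\cG$ by conjugation, and $p(g)d_\lambda=d_\lambda\, p(d_\lambda^{-1}gd_\lambda)$. So for $\phi\in I(x)$ and $g\in\cG$ we have
\[
(u_\lambda(x)\phi)(g)=\ee(\langle x,\lambda\rangle)\,\delta'(d_\lambda)^{1/2}\,\phi(d_\lambda^{-1}gd_\lambda).
\]
If $\gamma\in P$, then $I(x+\gamma)$ and $I(x)$ are the same space of functions on $\cG$. Only the first factor on the right changes, and so
\begin{equation}\label{u2}
u_\lambda(x+\gamma)=\ee(\langle\gamma,\lambda\rangle)\,u_\lambda(x).
\end{equation}
For $h=(\gamma,w)$ we have $hx=wx+\gamma$, and the lemma follows from (\ref{u1}) and (\ref{u2}).
\end{proof}

\section{The $K$-theory of the spherical $C^*$-algebra}

Write $\Ad V\cdot Y=VYV^*$. If $V(x)$ is a strongly continuous family of unitaries and $\sigma(x)$ is a norm-continuous family of compact operators, then $\Ad V(x)\cdot\sigma(x)$ is norm-continuous. This is clear for a constant operator of rank one, and follows in general by approximation. We use it without further mention.

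Functions on $T$ are $P$-periodic functions on $\ft$. So, by definition, $\fS(\cG)$ consists of the continuous maps $\sigma:\ft\to\fK(E)$ such that
\begin{equation}\label{eq}
\sigma(wx)=\Ad\fb(w:x)\cdot\sigma(x)
\end{equation}
for all $w\in W'_a$ and $x\in\ft$. Let $\fA$ be the algebra of continuous maps $\sigma:\LA\to\fK(E)$ which satisfy (\ref{eq}) for $w\in H$ and $x\in\LA$. The next statement appears in \cite[\S3]{KP}; the point to check is that the walls impose no further condition.

\begin{lem}\label{res}
Restriction to $\LA$ is an isomorphism $\fS(\cG)\simeq\fA$.
\end{lem}

\begin{proof}
It is injective by (A1). Let $\sigma\in\fA$, and suppose that $x$ and $wx$ both lie in $\LA$, with $w\in W'_a$. Write $w=hv$ with $h\in H$ and $v\in W_a$. Then $vx\in\LA$, so $vx=x$ by (A1), and $\fb(w:x)=\fb(h:x)$ by Lemma \ref{wall}. Thus (\ref{eq}) holds whenever $x,wx\in\LA$. By the cocycle identity, formula (\ref{eq}) now defines an unambiguous, $W'_a$-equivariant extension of $\sigma$ to $\ft$. The extension is continuous on each closed alcove, hence continuous.
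\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\in\LA$, define an operator $U(x)$ from $\ell^2(\Lambda)\otimes E$ to $\ell^2(H)\otimes E$ by its matrix entries
\begin{equation}\label{U}
U(x)_{h,\lambda}:=f^{-1/2}\,u_\lambda(hx)\,\fb(h:x).
\end{equation}
By Lemma \ref{adj},
\begin{equation}\label{fac}
U(x)=\diag\big(\fb(h:x)\big)_{h\in H}\;(C\otimes1)\;\diag\big(u_\lambda(x)\big)_{\lambda\in\Lambda}.
\end{equation}
So $U(x)$ is unitary, and strongly continuous in $x$. For $g\in H$, the cocycle identity applied to (\ref{U}) gives $U(gx)_{h,\lambda}\,\fb(g:x)=U(x)_{hg,\lambda}$. In other words,
\begin{equation}\label{reg}
U(gx)\,(1\otimes\fb(g:x))=R(g)\,U(x),
\end{equation}
where $H$ acts on $\ell^2(H)\otimes E$ by translation: $(R(g)\eta)(h)=\eta(hg)$.

The algebra $M_f(\fA)$ consists of the continuous maps $\sigma:\LA\to\fK(\ell^2(\Lambda)\otimes E)$ such that $\sigma(gx)=\Ad(1\otimes\fb(g:x))\cdot\sigma(x)$ for $g\in H$. By (\ref{reg}), the map $\sigma\mapsto U\sigma U^*$ is an isomorphism from $M_f(\fA)$ onto
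\[
\fM:=\{\sigma\in C(\LA,\fK(\ell^2(H)\otimes E)):\sigma(gx)=\Ad R(g)\cdot\sigma(x),\; g\in H\}.
\]

Since $R(g)$ does not depend on $x$, we can now contract the alcove, as in \cite{KP}. The group $H$ acts affinely on the simplex $\LA$. It therefore fixes the barycentre $x_0$ and commutes with the maps
\[
r_\tau(x)=(1-\tau)x+\tau x_0,\qquad 0\leq\tau\leq1 .
\]
Hence $\sigma\mapsto\sigma\circ r_\tau$ is a homotopy of endomorphisms of $\fM$, from the identity to a retraction onto the subalgebra $\fN$ of constant maps in $\fM$. So the inclusion $\fN\subset\fM$ is a homotopy equivalence.

Finally, $\fN$ is the algebra of compact operators which commute with $R(H)$. The space $\ell^2(H)\otimes E$ is the orthogonal sum of the $f$ subspaces $\rho_\lambda\otimes E$, on which $H$ acts by the distinct characters $\rho_\lambda$. Altogether,
\[
M_f(\fS(\cG))\;\simeq\;\fM\;\sim_h\;\fN=\bigoplus_{\lambda\in\Lambda}\fK(\rho_\lambda\otimes E).
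\]
Each summand has $K_0=\Z$ and $K_1=0$. By stability and homotopy invariance, $K_0\,\fS(\cG)\simeq\Z^f$ and $K_1\,\fS(\cG)=0$.
\end{proof}

For $\SL(2)$, the coordinate $\langle x,\alpha^\vee\rangle$ identifies $\LA$ with $[0,1]$, and $H$ is generated by $h:x\mapsto1-x$. Take $\Lambda=\{0,\alpha^\vee/2\}$. Then
\[
U(x)=\frac1{\sqrt2}\begin{pmatrix}1&u(x)\\ \fb(h:x)&-\fb(h:x)\,u(x)\end{pmatrix},
\]
where $u(x)$ is the action of $\diag(\varpi,1)\in{\rm PGL}(2,F)$.

\section{The generators of $K_0$}

In \cite[\S3]{KP}, generators of $K_0$ are attached to maximal compact subgroups. Such generators can be read off from (\ref{fac}). For $\lambda\in\Lambda$, let $\cJ_\lambda=d_\lambda^{-1}\cJ d_\lambda$, a hyperspecial subgroup of $\cG$. The $\cJ_\lambda$-fixed vectors of $\pi_x$ are the multiples of $u_\lambda(x)^{-1}\xi$. Let $e_\lambda(x)$ be the orthogonal projection onto this line. It is continuous in $x$, and (\ref{tw}) shows that $e_\lambda\in\fS(\cG)$.

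Place $e_\lambda$ in the diagonal position $(\lambda,\lambda)$ of $M_f(\fS(\cG))$. Since every $\fb(h:x)$ fixes $\xi$, equation (\ref{fac}) gives
\[
U(x)\big(1_\lambda\otimes u_\lambda(x)^{-1}\xi\big)=f^{-1/2}\rho_\lambda\otimes\xi,
\]
where $1_\lambda$ is the standard basis vector of $\ell^2(\Lambda)$. So the image of $e_\lambda$ in $\fM$ is constant, and is a rank one projection in the summand $\fK(\rho_\lambda\otimes E)$ of $\fN$. We have proved the following.

\begin{thm}
The classes $[e_\lambda]$, $\lambda\in\Lambda$, form a basis of $K_0\,\fS(\cG)$.
\end{thm}

\end{document}
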